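# Rigidity of relative and unrelative elementary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be any associative ring, let $I,J$ be ideals of $R$, and let $n\ge 3$. We prove that the groups $E(n,I)$, $E(n,R,I)$ and $[E(n,I),E(n,J)]$ have Shalom's property $H_T$. It follows that for a ring $L$, not necessarily with 1, the group $E(n,L)$ has Kazhdan's property (T) if and only if $L$ is finitely generated and $L/L^2$ is finite. We also describe the unitary representations of $E(n,L)$ that are close to the trivial one. As a consequence, elementary groups over finite rings are uniform expanders with respect to the transvections whose parameters form an arbitrary generating set of bounded size. Ozawa had obtained property $H_T$ and uniform expansion for commutative rings and sufficiently large $n$. Our main algebraic tool is the Vavilov–Zhang method of rolling elementary commutators through a third index.

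## Introduction

Ershov and Jaikin-Zapirain [EJ] proved that $E(n,R)$, $n\ge3$, has property (T) for every finitely generated associative ring $R$ with 1. For a *rng*, that is, an associative ring which need not have 1, this is false. For instance, $E(n,x\mathbb Z[x])$ has infinite nilpotent quotients.

The problem is then whether nilpotent quotients are the only obstruction to rigidity. Ozawa [Oz] showed that they are, provided that the rng is commutative and $n$ is large enough. Here we settle this problem for all associative rngs and all $n\ge 3$.

### 0.1. Earlier results

Put $t_{ij}(a)=e+ae_{ij}$, where $1\le i\ne j\le n$. For a rng $L$, the *unrelative* elementary group $E(n,L)$ is generated by all $t_{ij}(a)$, $a\in L$. If $L$ is an ideal of a ring $R$ with 1, for instance of $R=\mathbb Z\oplus L$, then the *relative*​ elementary group $E(n,R,L)$ is the normal closure of $E(n,L)$ in $E(n,R)$.

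Following Shalom [Sh3], a discrete group $G$ has *property $H_T$* if its reduced cohomology $\bar H^1(G,\rho)$ vanishes for every unitary representation $\rho$ without non-zero invariant vectors. The closest predecessor of our results is the following theorem from [Oz].

**Theorem A (Ozawa).** *Let $L$ be the free commutative rng on $x_1,\dots,x_d$, and let $n$ be sufficiently large. Then*

- *$E(n,L)$ has property $H_T$;*
- *in a unitary representation of $E(n,L)$, every almost invariant vector is close to a vector $w$ such that $t_{ij}(x_r^{2^l})w\to w$ as $l\to\infty$;*
- *the groups $E(n,F)$, where $F$ runs over the finite unital quotients of $L$, form a family of expanders with respect to the images of the $t_{ij}(\pm x_r)$.*

Ozawa derives these claims from an inequality between Laplacians in the group $C^*$-algebra, obtained by a sum of squares argument that needs large $n$. We extend all three claims to arbitrary rngs and to $n\ge3$ by a different method. We do not obtain the inequality itself, see §9.

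Our starting point is the following result from [VZ1], whose unitary version is the subject of [VZ2]. Write $I\circ J=IJ+JI$, and consider the elementary conjugates and the elementary commutators
$$z_{ij}(a,c)=t_{ji}(c)t_{ij}(a)t_{ji}(-c),\qquad y_{ij}(a,b)=[t_{ij}(a),t_{ji}(b)].$$

**Theorem B (Vavilov–Zhang).** *Let $R$ be an associative ring with $1$, let $I,J$ be ideals of $R$, and let $n\ge3$. Then*
$$[E(n,R,I),E(n,R,J)]=[E(n,I),E(n,J)].$$
*This group is generated by the elements $z_{ij}(ab,c)$, $z_{ij}(ba,c)$ and $y_{ij}(a,b)$, where $a\in I$, $b\in J$, $c\in R$. It contains $E(n,R,I\circ J)$, and modulo that subgroup it is central in $E(n,R)$.*

### 0.2. The principal result

**Theorem 1.** *Let $R$ be an associative ring with $1$, let $I,J$ be ideals of $R$, and let $n\ge3$. Then each of the groups*
$$E(n,I),\qquad E(n,R,I),\qquad [E(n,I),E(n,J)]$$
*has property $H_T$.*

There are no commutativity or finiteness assumptions. As far as we know, the result is new already for $E(3,x\mathbb Z[x])$. It determines which of these groups are Kazhdan.

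**Theorem 2.** *Let $n\ge 3$. A group listed in Theorem 1 has property* (T) *if and only if it is finitely generated and has finite abelianisation. In particular, for a rng $L$, the group $E(n,L)$ has property* (T) *if and only if $L$ is finitely generated and $L/L^2$ is finite.*

### 0.3. Representations close to the trivial one

Let $L$ be a rng generated by $x_1,\dots,x_d$, and let $K\ge2$ be an integer. For $a\in\mathbb Z\oplus L$ put
$$\|a\|_K=\inf\Big\{\sum_w|c_w|K^{-|w|}\ :\ a=\sum_w c_ww,\ c_w\in\mathbb Z\Big\}.$$
Here the sums are finite, $w$ runs over the words in the $x_r$, and $|w|$ is the length of $w$. This seminorm is subadditive and submultiplicative. For an isometric action of $E(n,L)$ on a Hilbert space, put
$$\delta_K(v)=\max\big\{\|t_{ij}(mx_r)v-v\|\ :\ i\ne j,\ 1\le r\le d,\ |m|\le K\big\}.$$
Define $\delta_1$ in the same way. Then $\delta_1\le\delta_K\le K\delta_1$.

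The next result takes the place of relative property (T).

**Theorem 3.** *Let $L$ be a rng generated by $x_1,\dots,x_d$, and let $n\ge3$. For every affine isometric action of $E(n,L)$ on a Hilbert space, every point $v$, every $K\ge2$ and every $a\in L$, one has*
$$\|t_{ij}(a)v-v\|\le C\max(1,\|a\|_K)\,\delta_K(v),$$
*where $C$ depends only on $d$.*

Let $D_K^N$ be the set of all products $a_1\cdots a_N$ with $a_l\in L$ and $\|a_l\|_K\le 1/2$. It contains all words of length at least $N$.

**Theorem 4.** *Let $L$ be a rng generated by $x_1,\dots,x_d$, let $n\ge3$, and let $\mathcal H$ be a unitary representation of $E(n,L)$. For $K\ge2$, let $\mathcal H_K$ consist of all vectors $w$ such that*
$$\lim_{N\to\infty}\ \sup_{a\in D_K^N}\|t_{ij}(a)w-w\|=0\qquad\text{for all } i\ne j.$$
*Then $\mathcal H_K$ is a closed invariant subspace, and $\operatorname{dist}(v,\mathcal H_K)\le CK\delta_1(v)$ for all $v\in\mathcal H$, where $C$ depends only on $n$ and $d$.*

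This strengthens the second claim of Theorem A also in the commutative case.

### 0.4. Expanders

**Theorem 5.** *For $n\ge3$ and $d\ge1$ there exists $\kappa>0$ with the following property. Let $L$ be any rng generated by $x_1,\dots,x_d$. Then $\delta_1(v)\ge\kappa\|v\|$ in every irreducible unitary representation of $E(n,L)$ whose image is finite and not nilpotent.*

*In particular, the Cayley graphs of $E(n,F)$ with respect to the $t_{ij}(\pm a_r)$ form a family of expanders. Here $F$ runs over all finite rings with $1$, and $(a_1,\dots,a_d)$ runs over all tuples that generate $F$ as a rng.*

Thus the groups $\operatorname{SL}(3,\mathbb Z/q)$ with generators $t_{ij}(\pm a)$ are expanders uniformly in $q$ and in $a$ coprime to $q$. The same holds for $\operatorname{SL}(3m,\mathbb F_q)=E(3,M(m,\mathbb F_q))$, uniformly in $m$, in $q$, and in the generating pair of the matrix ring.

### 0.5. The role of elementary commutators

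In [VZ1, VZ2], a commutator of two opposite transvections is controlled by rewriting a transvection through a third index. We apply this method to *rings of sequences*.

Sequences of longer and longer products of small elements span an idempotent ideal. Harmonic cocycles do not see the corresponding elementary subgroup, and modulo this ideal all geometric series converge. The elementary commutators that arise in a long product can then be corrected to diagonal matrices. The rolling argument shows that these corrected commutators normalise the relevant root subgroups.

As a result, the conjugate of a transvection by a random word of length about $K^2$ acts as a product of $3(n-1)$ transvections of bounded $K$-seminorm. By Theorem 3, this is incompatible with the diffusive growth of a non-zero harmonic cocycle.

### 0.6. Organisation of the paper

In §1 we fix notation and recall some facts on cocycles. The algebraic part occupies §§2–3. Theorems 3 and 4 are proved in §4 and §5, respectively. In §6 we study harmonic cocycles, and in §7 we finish the proof of Theorem 1. Theorems 2 and 5 are derived in §8, and §9 states two open problems.

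## 1. Notation and background

### 1.1. Elementary groups

Throughout, $n\ge3$. We write ${}^gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. The entries of $g^{-1}$ are denoted by $g'_{ij}$.

For distinct indices one has $t_{ij}(ab)=[t_{ih}(a),t_{hj}(b)]$. Hence, if the $x_r$ generate $L$, then the $t_{ij}(x_r)$ generate $E(n,L)$. Theorem B gives, for any ideal $I$ of $R$,
$$E(n,R,I^2)\le[E(n,I),E(n,I)]\le E(n,I).\tag{1}$$

The letter $C$ denotes constants that may change from line to line. They never depend on $K$.

### 1.2. Cocycles

An affine isometric action of $G$ on a Hilbert space $\mathcal H$ has the form $gv=\rho(g)v+b(g)$. Here $\rho$ is a unitary representation and $b$ is a cocycle, that is, $b(gh)=b(g)+\rho(g)b(h)$. The *displacement* $\|gv-v\|$ is subadditive in $g$. A group with a bounded orbit has a fixed point.

Let $W$ be a closed $\rho$-invariant subspace. Projecting $b$ to $W$ defines an affine action on $W$. The orthogonal projection $\mathcal H\to W$ is equivariant, so it does not increase displacements.

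The equality $\bar H^1(G,\rho)=0$ means that every cocycle is a pointwise limit of coboundaries. Let $G$ be generated by a finite family $S=(s_1^{\pm1},\dots,s_m^{\pm1})$. A cocycle is *harmonic* if $\sum_{s\in S}b(s)=0$. For the Hilbert norm given by $\sum_{s\in S}\|b(s)\|^2$, the harmonic cocycles form the orthogonal complement of the coboundaries. Thus $\bar H^1(G,\rho)=0$ if and only if all harmonic cocycles vanish.

**Lemma 1.** *Let $g\in G$ and $F\subseteq G$. If $\|gv-v\|\le C\sup_{f\in F}\|fv-v\|$ for all vectors of all unitary representations of $G$, then the same holds for all affine isometric actions on Hilbert spaces.*

*Proof.* By Schoenberg's theorem [BHV, Appendix C], the function $\varphi(h)=\exp(-\epsilon\|hv-v\|^2)$ is positive definite for every $\epsilon>0$. The associated cyclic vector $\xi$ satisfies $\|h\xi-\xi\|^2=2(1-\varphi(h))$. Apply the hypothesis to $\xi$, divide by $\sqrt{2\epsilon}$, and let $\epsilon\to0$. ∎

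**Lemma 2.** *Let $G$ be a directed union of subgroups $G_\lambda$, and let $N_\lambda\trianglelefteq G_\lambda$ increase with $\lambda$. Suppose that $\bar H^1(G_\lambda,\sigma)=0$ whenever $\sigma$ has no non-zero $N_\lambda$-invariant vectors. Then $\bar H^1(G,\rho)=0$ whenever $\rho$ has no non-zero vectors invariant under $\bigcup N_\lambda$.*

*Proof.* The projections $P_\lambda$ onto the $N_\lambda$-invariant vectors decrease strongly to $0$. Let $b$ be a cocycle and let $F\subseteq G$ be finite. Choose $\lambda$ so that $F\subseteq G_\lambda$ and $P_\lambda b$ is small on $F$. By hypothesis, $(1-P_\lambda)b$ is a limit of coboundaries on $G_\lambda$. ∎

The next fact goes back to Guichardet [Gu].

**Lemma 3.** *Nilpotent groups have property $H_T$.*

*Proof.* By Lemma 2 we may assume that $G$ is finitely generated. Let $b$ be harmonic, and let $\rho$ have no non-zero invariant vectors. For central $z$ one has
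$$(1-\rho(g))b(z)=(1-\rho(z))b(g).$$
Summing over $g\in S$ shows that $b(z)$ is invariant, and hence zero. The same identity now shows that $\rho(z)$ fixes $b(G)$. Thus the action on the closed span of $b(G)$ factors through the quotient by the centre, and we conclude by induction on the nilpotency class. ∎

### 1.3. Two cited results

Ershov, Jaikin-Zapirain and Kassabov [EJK] proved that in a group strongly graded by a root system of rank at least 2, the union of the root subgroups is a Kazhdan subset, with a constant depending only on the root system; see also [EJ]. When $J^2=J$, the group $E(n,J)$ is strongly graded by $\mathrm A_{n-1}$. Together with Lemma 1, this gives the following.

**Theorem C.** *Let $J$ be a rng with $J^2=J$, and let $n\ge3$. For every affine isometric action of $E(n,J)$ on a Hilbert space, every point $v$ and every $g\in E(n,J)$, one has*
$$\|gv-v\|\le C\sup\{\|t_{ij}(a)v-v\| : i\ne j,\ a\in J\},$$
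*where $C$ depends only on $n$.*

**Theorem D (Shalom [Sh2]).** *A finitely generated group $G$ has property* (T) *if and only if $\bar H^1(G,\rho)=0$ for all unitary representations $\rho$.*

## 2. Blocks

Let $L$ be an ideal of a ring $R$ with 1. A *block of level $L$ in position $\{p,q\}$*, where $p\ne q$, is a matrix $g\in\operatorname{GL}(n,R)$ such that $g-e$ has entries in $L$ and is supported in $\{p,q\}\times\{p,q\}$. Its inverse is a block of the same kind. All generators in Theorem B are blocks of level $I\circ J$.

**Lemma 4.** *Let $A,L$ be ideals of $R$, and let $g$ be a block of level $L$. Then $g$ normalises $E(n,R,A)$, and*
$$[g,E(n,R,A)]\le[E(n,R,A),E(n,R,L)].$$

*Proof.* Denote the right hand side by $M$, and let $\{p,q\}$ be the position of $g$. The group $M$ is normal in $E(n,R)$, and $E(n,A\circ L)\le M\le E(n,R,A)$. We first show that ${}^gt_{ij}(a)\in t_{ij}(a)M$ for all $a\in A$.

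- If $i,j\notin\{p,q\}$, then $g$ commutes with $t_{ij}(a)$.
- For $h\ne p,q$ one has
$${}^gt_{ph}(a)=t_{ph}(g_{pp}a)\,t_{qh}(g_{qp}a),\qquad {}^gt_{hp}(a)=t_{hp}(ag'_{pp})\,t_{hq}(ag'_{pq}),\tag{2}$$
and similarly with $p$ and $q$ interchanged. These conjugates differ from the original transvections by elements of $E(n,A\circ L)$.
- Finally, write $t_{pq}(a)=[t_{ph}(a),t_{hq}(1)]$. By (2), its conjugate equals $[t_{ph}(a)u,\,t_{hq}(1)u']$ with $u\in M$ and $u'\in E(n,L)$. Modulo $M$, the element $u'$ centralises $E(n,R,A)$, so both $u$ and $u'$ can be dropped. The case of $t_{qp}(a)$ is symmetric.

For $A=R$ this gives ${}^gx\in xE(n,R,L)$ for all $x\in E(n,R)$. Therefore, for any $A$, conjugation by $g$ fixes modulo $M$ each generator ${}^xt_{ij}(a)$ of $E(n,R,A)$. The same is true for $g^{-1}$. ∎

**Lemma 5.** *Let $G$ be generated by blocks of level $L$, and assume that $[G,G]\le E(n,R,L)$. Then the lower central series of $G$ satisfies $\gamma_{2k}(G)\le E(n,R,L^k)$ for all $k\ge1$.*

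*Proof.* Put $E_k=E(n,R,L^k)$ and $M_k=[E_k,E_1]$. By Lemma 4, these groups are normalised by $G$, and $[G,E_k]\le M_k$. The centrality claim of Theorem B gives $[M_k,E_1]\le E_{k+1}$. By the three subgroup lemma, also $[M_1,E_k]\le E_{k+1}$.

Thus both $[[G,E_k],E_1]$ and $[[G,E_1],E_k]$ lie in $E_{k+1}$. A second application of the three subgroup lemma gives $[M_k,G]\le E_{k+1}$. Hence $[[E_k,G],G]\le E_{k+1}$, and the claim follows by induction on $k$. ∎

## 3. Rolling over a long conjugation

The next lemma replaces conjugation by an arbitrarily long product of blocks with conjugation by $n-1$ transvections. Its proof combines the rolling argument with a Gauss decomposition of the kind used by Stein [St].

**Lemma 6.** *Let $J\le L$ be ideals of a ring $R$ such that all elements of $1+L$ are invertible modulo $J$. Let $g$ be a product of blocks of level $L$, let $i\ne j$, and let $a\in R$. Choose $v\in R$ inverse to $g'_{jj}$ modulo $J$, and put*
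$$x=\prod_{q\ne j}t_{qj}(g_{qi}\,a\,g'_{jj}),\qquad y=\prod_{q\ne j}t_{jq}(-vg'_{jq}).$$
*Then*
$$g\,t_{ij}(a)\,g^{-1}\equiv yxy^{-1}\pmod{E(n,R,J)}.$$

*Proof.* By Lemma 4, $E(n,R,J)$ is normal in the group generated by all blocks of level $R$. We work in the quotient, which maps to $\operatorname{GL}(n,R/J)$.

Let $X_{pq}$ be the image of $t_{pq}(R)$. Put $U=\prod_{q\ne j}X_{qj}$, and let $V$ be the image of $\prod_{q\ne j}t_{jq}(L)$. Both $U$ and $V$ embed in $\operatorname{GL}(n,R/J)$. Let $P$ be the group of all $f$ that normalise $U$ and for which the $j$-th rows of $f$ and $f^{-1}$ vanish modulo $J$ off the diagonal.

We claim that $sVP\subseteq VP$ for every block $s$ of level $L$.

- If the position of $s$ does not contain $j$, then $s$ normalises $V$ and belongs to $P$.
- If $s=t_{jq}(c)$ with $c\in L$, then $s\in V$.
- Let $s$ be any block of level $L$ in position $\{p,j\}$. Write an element of $V$ as $y_1t_{jp}(c)$, where $y_1$ involves only the $t_{jq}$ with $q\ne p,j$. By (2), ${}^sy_1$ is a product of transvections $t_{pq}(*)$ and $t_{jq}(*)$ of level $L$, which are covered by the first two cases. So it suffices to show that the block $f=s\,t_{jp}(c)$ belongs to $VP$.

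To do this, let $u$ be inverse to $f_{pp}$ modulo $J$. The block
$$h=t_{jp}(-f_{jp}u)\,f\,t_{pj}(-uf_{pj})$$
is diagonal modulo $J$. (When $s=t_{pj}(c')$, it is the elementary commutator $y_{jp}(-c,c')$, corrected on both sides by transvections of level $L^3+J$.)

By (2), $h$ normalises $X_{qj}$ and $X_{pq}$ for every $q\ne p,j$. Therefore it also normalises $X_{pj}=[X_{pq},X_{qj}]$. Thus $h\in P$, and $f\in VhU\subseteq VP$. This proves the claim.

It follows that $g=y'f$ with $y'\in V$ and $f\in P$. Comparing the $j$-th rows in $g^{-1}=f^{-1}y'^{-1}$, we find that $f'_{jj}\equiv g'_{jj}$ modulo $J$ and that $y'=y$. Moreover, $f_{qi}\equiv g_{qi}$ for $q\ne j$. So ${}^ft_{ij}(a)$ is an element of $U$ with the same image in $\operatorname{GL}(n,R/J)$ as $x$. Hence it equals $x$. ∎

## 4. Displacement of transvections

In this section we prove Theorem 3. We adapt the argument with spectral measures and valuations due to Burger, Shalom and Kassabov [Bu, Sh1, Ka]. That argument uses the transvection $t_{12}(1)$, which is not available here. We replace it by two transvections of different degrees.

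For $\alpha\in\mathbb R/\mathbb Z$, let $|\alpha|$ be its distance to $0$. A *character* is an additive map $\chi\colon L\to\mathbb R/\mathbb Z$. For $c\in L$ put $(\chi c)(a)=\chi(ca)$. All words in this section are non-empty.

Fix $K$ and a real number $0<\theta\le1/32$. The *height* of $\chi$ is
$$h(\chi)=\min\{|w| : |\chi(w)|\ge\theta K^{-|w|}\},$$
or $\infty$ if there is no such word. Call $c\in L$ *large* for $\chi$ if $|\chi(cu)|\ge2\theta K^{-|u|}$ for some word $u$ with $|u|<h(\chi)$.

**Lemma 7.** *Let $4\le h(\chi)<\infty$. Then there exist $c_1=px_r$ and $c_2=qx_rx_s$, with $p\in\{1,2K\}$ and $q\in\{1,4K^2\}$, such that $c_1$, $c_2$ and $c_2-c_1$ are large for $\chi$.*

*Proof.* Put $m=h(\chi)$. Choose a word $w=x_rx_su$ of length $m$ such that $\alpha=\chi(w)$ satisfies $|\alpha|\ge\theta K^{-m}$.

If $|\alpha|\ge2\theta K^{1-m}$, take $p=1$. Otherwise take $p=2K$; then $p|\alpha|\le1/2$, so that $|p\alpha|=p|\alpha|$. In both cases
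$$|\chi(c_1x_su)|=|p\alpha|\ge2\theta K^{1-m}.$$

If $|\alpha|\ge4\theta K^{2-m}$, take $q=1$. Otherwise take $q=4K^2$; then $q|\alpha|\le16\theta K^{4-m}\le1/2$. In both cases
$$|\chi(c_2u)|=|q\alpha|\ge4\theta K^{2-m}.$$

Finally, $x_ru$ has length $m-1$, so $|\chi(c_1u)|\le2K\cdot\theta K^{1-m}$. Hence $|\chi((c_2-c_1)u)|\ge2\theta K^{2-m}$. ∎

Consider a unitary representation of $E(n,L)$ and a vector $v$, and put $\delta=\delta_K(v)$. Let $\nu$ be the spectral measure of $v$ for the abelian group $t_{13}(L)t_{23}(L)$. It is a measure on pairs of characters $(\chi_1,\chi_2)$.

Up to the sign of $c$, the transvection $t_{12}(c)$ acts on these pairs by $(\chi_1,\chi_2)\mapsto(\chi_1,\chi_2+\chi_1c)$, and $t_{21}(c)$ acts symmetrically. For each such transvection $g$ and each Borel set $Y$, one has
$$\big|\nu(gY)^{1/2}-\nu(Y)^{1/2}\big|\le\|gv-v\|.\tag{3}$$

**Lemma 8.** *Let $B_0$ be the set of pairs with $\min(h(\chi_1),h(\chi_2))\le3$. Then*
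$$\nu\{h(\chi_1)<\infty\}\le C\big(\nu(B_0)+d^2\delta^2\big),$$
*where $C$ is an absolute constant.*

*Proof.* Let $B_1$ be the set of pairs with $4\le h(\chi_1)<\infty$ and $h(\chi_1)\le h(\chi_2)$. Define $B_2$ symmetrically, and put $\beta_l=\nu(B_l)^{1/2}$ for $l=0,1,2$.

There are at most $4d^2$ possible pairs $(c_1,c_2)$ in Lemma 7. Order them, and assign to $\chi_1$ the first suitable one. This splits $B_1$ into at most $4d^2$ Borel pieces. Define two maps on $B_1$ by
$$\phi_l(\chi_1,\chi_2)=(\chi_1,\chi_2+\chi_1c_l),\qquad l=1,2.$$
On $B_1$ one has $|\chi_2(u)|<\theta K^{-|u|}$ whenever $|u|<h(\chi_1)$. This gives the following.

- The maps $\phi_l$ are injective, because $c_l$ depends only on $\chi_1$.
- Since $c_l$ is large, $h(\chi_2+\chi_1c_l)<h(\chi_1)$. So both images lie in $B_0\cup B_2$.
- The images are disjoint. Indeed, if $\chi_2+\chi_1c_1=\chi_2'+\chi_1c_2$, then $|\chi_1((c_2-c_1)u)|<2\theta K^{-|u|}$ for all $|u|<h(\chi_1)$. But $c_2-c_1$ is large.

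Each $t_{12}(\pm c_l)$ displaces $v$ by at most $8\delta$; for instance, $t_{12}(4K^2x_rx_s)=[t_{13}(2Kx_r),t_{32}(2Kx_s)]$. Apply (3) to each piece and use Minkowski's inequality. This gives $\nu(\phi_lB_1)^{1/2}\ge\beta_1-16d\delta$, whence
$$\sqrt2\,(\beta_1-16d\delta)\le\beta_0+\beta_2.$$
Adding the symmetric inequality, we get
$$(\sqrt2-1)(\beta_1+\beta_2)\le2\beta_0+32\sqrt2\,d\delta.$$
It remains to note that $\{h(\chi_1)<\infty\}\subseteq B_0\cup B_1\cup B_2$. ∎

We also need an elementary inequality. If $f\colon\mathbb Z\to[0,\infty)$ is even and subadditive, and $f(0)=0$, then
$$\max_{|m|\le M}f(m)^2\le\frac9M\sum_{l=1}^Mf(l)^2.\tag{4}$$
Indeed, for $0\le m\le M$, averaging $f(m)\le f(l)+f(m-l)$ over $1\le l\le M$ gives $f(m)\le\frac3M\sum_{l=1}^Mf(l)$.

*Proof of Theorem 3.* By Lemma 1 it suffices to treat unitary representations. By symmetry we may take $(i,j)=(1,3)$. Put
$$\|\chi\|=\sup_wK^{|w|}|\chi(w)|\in[0,\infty].$$
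For a non-negative Borel function $F$ of $(\chi_1,\chi_2)$, put
$$\langle F\rangle=\int\min(1/32,F)^2\,d\nu=\int_0^{1/32}2\theta\,\nu\{F>\theta\}\,d\theta.$$
The last integral does not change if $>$ is replaced by $\ge$.

If $\|\chi_1\|>\theta$, then $h(\chi_1)<\infty$. So integrating Lemma 8 over $\theta$ gives
$$\big\langle\|\chi_1\|\big\rangle\le Cd^2\delta^2+C\sum_{l=1,2}\ \sum_{|w|\le3}\big\langle K^{|w|}|\chi_l(w)|\big\rangle.\tag{5}$$

Let $|w|\le3$ and $M=K^{|w|}$. For every $\alpha\in\mathbb R/\mathbb Z$ one has
$$\min(1/4,M|\alpha|)\le\max_{1\le m\le M}|m\alpha|,\qquad 4|\alpha|\le\big|\exp(2\pi\sqrt{-1}\,\alpha)-1\big|\le2\pi|\alpha|.$$
Together with (4), these inequalities yield
$$\big\langle M|\chi_l(w)|\big\rangle\le\frac1M\sum_{m=1}^M\|t_{l3}(mw)v-v\|^2.$$

Every integer $1\le m\le M$ has the form $\sum_{k<|w|}m_kK^k$ with $0\le m_k\le K$. Each $t_{l3}(m_kK^kw)$ is an iterated commutator of $|w|$ transvections of the form $t_{pq}(m'x_r)$, $|m'|\le K$. Hence $t_{l3}(mw)$ displaces $v$ by at most $30\delta$. Now (5) gives $\langle\|\chi_1\|\rangle\le C\delta^2$, with $C$ depending only on $d$.

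Finally, $|\chi_1(a)|\le1/2$, and $|\chi_1(a)|\le\|a\|_K\|\chi_1\|$ whenever $\|\chi_1\|$ is finite. Therefore
$$\|t_{13}(a)v-v\|^2\le4\pi^2\int|\chi_1(a)|^2\,d\nu\le C\max(1,\|a\|_K)^2\big\langle\|\chi_1\|\big\rangle,$$
and the theorem follows. ∎

## 5. Rings of sequences

Let $L$ be generated by $x_1,\dots,x_d$, and put $R=\mathbb Z\oplus L$. We identify two sequences if they agree from some term on.

Let $\mathbf R_K$ be the ring of sequences in $R$ that are bounded for $\|\cdot\|_K$. It contains $R$ as the constant sequences. Call a sequence $(a_k)$ *deep* if, for every $N$, one has $a_k\in D_K^N$ for all large $k$. Let $\mathbf J_K$ be the additive span of the deep sequences. For all its elements one has $\|a_k\|_K\to0$.

Both $\mathbf R_K$ and $\mathbf J_K$ increase with $K$. Denote their unions by $\mathbf R$ and $\mathbf J$. Let $\mathbf L$ be the ideal of $\mathbf R$ that consists of the sequences with terms in $L$.

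**Lemma 9.** *The group $\mathbf J_K$ is an idempotent ideal of $\mathbf R_K$, and $\mathbf J$ is an idempotent ideal of $\mathbf R$. All elements of $1+\mathbf L$ are invertible modulo $\mathbf J$.*

*Proof.* If $\|r\|_K\le2^l$, then $rD_K^{N+l}$ and $D_K^{N+l}r$ lie in $D_K^N$. So $\mathbf J_K$ is an ideal. Cutting products into two halves shows that a deep sequence is a product of two deep sequences. This proves the first claim, and the second follows by taking unions.

For $a\in L$ and $K'\ge K$ one has $\|a\|_{K'}\le(K/K')\|a\|_K$. So, given $(a_k)\in\mathbf L$, we can choose $K$ such that $\|a_k\|_K\le1/2$ for all $k$. Then
$$v_k=1+a_k+\dots+a_k^{k-1}\quad\text{satisfies}\quad\|v_k\|_K\le2.\tag{6}$$
Moreover, $(1-a_k)v_k=v_k(1-a_k)=1-a_k^k$, and the sequence $(a_k^k)$ is deep. ∎

By (1), the groups
$$\mathbf N_K=E(n,\mathbf J_K)=E(n,\mathbf R_K,\mathbf J_K),\qquad \mathbf N=E(n,\mathbf J)=E(n,\mathbf R,\mathbf J)$$
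are perfect. By Lemma 4, they are normalised by all blocks over $\mathbf R_K$ and over $\mathbf R$, respectively. We regard matrices over $\mathbf R$ as sequences of matrices over $R$.

Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. For a Hilbert space $\mathcal H$, denote its ultrapower by $\mathcal H^\omega\supseteq\mathcal H$.

*Proof of Theorem 4.* A vector $w$ lies in $\mathcal H_K$ if and only if $z_kw\to w$ for all $(z_k)\in\mathbf N_K$. Since $E(n,L)$ normalises $\mathbf N_K$, the subspace $\mathcal H_K$ is invariant. It is clearly closed.

The group $\mathbf N_K$ acts on $\mathcal H^\omega$. Theorem 3 and Theorem C show that
$$\lim_\omega\|z_kv-v\|\le\eta\qquad\text{for all }(z_k)\in\mathbf N_K,$$
where $\eta=C\delta_K(v)$, and $C$ depends only on $n$ and $d$.

Let $B(m,N)$ be the set of products of $m$ transvections with parameters in $D_K^N$. For every $m$, one has
$$\lim_{N\to\infty}\ \sup_{g\in B(m,N)}\|gv-v\|\le\eta.\tag{7}$$
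Otherwise there are $\eta'>\eta$ and $g_N\in B(m,N)$ that displace $v$ by at least $\eta'$. Along a subsequence the positions of their $m$ factors are constant. This subsequence is an element of $\mathbf N_K$, a contradiction.

Let $\mathcal T$ be the set of all weak operator cluster points of the sequences of operators $t_{ij}(a_k)$, where $(a_k)$ is deep. Its elements are contractions. By induction on $m$, for $T_1,\dots,T_m\in\mathcal T$ the vector $T_1\cdots T_mv$ lies in the weak closure of $B(m,N)v$, for every $N$.

Let $Q$ be the closed convex hull of all these vectors, for all $m\ge0$. By (7), $Q$ lies within distance $\eta$ of $v$. Since $\mathcal T$ preserves $Q$, it fixes the unique vector $w\in Q$ of least norm. Thus, for each deep sequence, $t_{ij}(a_k)w\to w$ weakly, and hence in norm. So $w\in\mathcal H_K$, and $\|v-w\|\le CK\delta_1(v)$. ∎

## 6. Harmonic cocycles

Keep the notation of §5. Let $S=(s_1^{\pm1},\dots,s_m^{\pm1})$ be a finite family of blocks of level $L$ that contains all $t_{ij}(\pm x_r)$, and put $G=\langle S\rangle$. In this section constants may depend on $n$, $d$ and $S$.

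Let $b$ be a cocycle for a unitary representation $\rho$ of $G$ on $\mathcal H$. We write $\delta_K$ for the displacement in the affine action, and $\delta_K^0$ for the displacement in the linear action $\rho$. Call $g\in G$ *$K$-small* if all entries of $g-e$ and of $g^{-1}-e$ have $K$-seminorm at most $1/2$.

**Lemma 10.** *Let $b$ be harmonic, and let $\mathcal H$ be the closed span of $b(G)$. Then for every $K$-small $g\in G$ and every $u\in\mathcal H$, one has*
$$\delta_K(gu)\le C\delta_K(u),\qquad\delta_K^0(\rho(g)u)\le C\delta_K^0(u).$$

*Proof.* Put $\mathbf G=\langle G,E(n,\mathbf L)\rangle$. By Theorem 3, the cocycle $b$ is bounded along every sequence in $\mathbf G$. So $\mathbf G$ acts on $\mathcal H^\omega$ by affine isometries. Let $W_K$ be the space of vectors fixed by the linear part of $\mathbf N_K$. Then $W=\bigcap_KW_K$ is the corresponding space for $\mathbf N$.

We first show that $\mathcal H\subseteq W$. By Theorem 3 and Theorem C, the group $\mathbf N_K$ has a bounded orbit, and hence a fixed point. Since $G$ normalises $\mathbf N_K$, we can project the action of $G\mathbf N_K$ to $W_K^\perp$. There the fixed point of $\mathbf N_K$ is unique, so it is also fixed by $G$. Thus the projection of $b$ to $W_K^\perp$ is a coboundary. It is also harmonic, and therefore zero. This holds for every $K$, so $b(G)\subseteq W$.

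Now project the action of $\mathbf G$ to $W$. The group $\mathbf N$ acts on $W$ by translations. Since it is perfect, it acts trivially.

Let $t=t_{ij}(lx_r)$ with $|l|\le K$. By Lemma 9, we can apply Lemma 6 to the ideals $\mathbf J\le\mathbf L$ of $\mathbf R$ and to the matrix $g^{-1}$. We use the inverse given by (6). It follows that $g^{-1}tg$ is congruent modulo $\mathbf N$ to a product of $3(n-1)$ transvections. Their parameters are sequences in $L$ whose terms have $K$-seminorm at most $9/4$.

By Theorem 3, each of these transvections displaces $u$ by at most $C\delta_K(u)$ in $\mathcal H^\omega$, and hence also in $W$. The action of $G$ on $\mathcal H$ is not affected by the projection. Therefore
$$\|tgu-gu\|=\|g^{-1}tgu-u\|\le C\delta_K(u).$$
This is the first inequality. The second follows in the same way from the linear action of $\mathbf G/\mathbf N$ on $W$. ∎

**Lemma 11.** *Assume that $\rho$ has no non-zero $E(n,L^2)$-invariant vectors. Then $\delta_K(0)=o(K)$ as $K\to\infty$.*

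*Proof.* Let $s=t_{ij}(x_r)$. By the mean ergodic theorem, $b(s^l)/l$ converges to some vector $w$. We must show that $w=0$.

For any $g\in G$, the cocycle identity gives $b(gs^lg^{-1})/l\to\rho(g)w$. Take $g=t_{pq}(c)$, where $c\in L$ and $(p,q)\ne(j,i)$. Then $\langle s,g\rangle$ is nilpotent of class at most 2, so $[s^{-l},g]$ has word length $O(\sqrt l)$ in $s$ and $g$. Since $gs^lg^{-1}=s^l[s^{-l},g]$, we get $\rho(g)w=w$.

The group generated by all such $g$ contains $t_{ji}(L^2)$, and hence contains $E(n,L^2)$. So $w=0$. ∎

Let $\sigma_1,\sigma_2,\dots$ be independent and uniformly distributed on $S$. Put $g_l=\sigma_1\cdots\sigma_l$.

**Lemma 12.** *There exists $c>0$ such that, for all large $K$, there is a bounded stopping time $\tau$ with $\mathbb E\tau\ge cK^2$ for which $g_0,\dots,g_\tau$ are all $K$-small.*

*Proof.* Let $\Phi$ be the free associative ring with 1 on $d$ letters, mapped onto $R$ in the obvious way. For a pair $s^{\pm1}$ in $S$, write $s=e+\xi$ and $s^{-1}=e+\xi'$. Then $\xi'=-\xi-\xi\xi'$.

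Lift $\xi$ and $\xi'$ to matrices $\Xi$ and $\Xi'$ over $\Phi$ without constant terms. Use $e+\Xi$ as the lift of $s$, and $e-\Xi-\Xi\Xi'$ as the lift of $s^{-1}$. The average of all these lifts over $S$ is $e$ plus terms of degree at least 2.

Let $A_l$ be the product of the lifts of $\sigma_1,\dots,\sigma_l$, and let $A_l'$ be the product of the lifts of $\sigma_l^{-1},\dots,\sigma_1^{-1}$. They map to $g_l$ and $g_l^{-1}$. On matrices over $\Phi\otimes\mathbb R$, consider the Euclidean norm
$$\Big|\sum c_{ijw}\,w\,e_{ij}\Big|^2=\sum c_{ijw}^2\,(2d/K^2)^{|w|}.$$
One has $\sum_{|w|\ge1}(2d)^{-|w|}=1$. So, by the Cauchy–Schwarz inequality, if $M$ has integer coefficients and no constant terms, then the image of each entry of $M$ has $K$-seminorm at most $|M|$. Also, multiplication by a letter on either side multiplies $|\cdot|$ by $\sqrt{2d}/K$.

Put $F_l=|A_l-e|^2+|A_l'-e|^2$, and let $\mathbb E_l$ denote conditional expectation given $\sigma_1,\dots,\sigma_l$. For large $K$, the condition $F_l\le1/16$ implies
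$$|A_{l+1}-A_l|\le C/K,\qquad|\mathbb E_l(A_{l+1}-A_l)|\le C/K^2,$$
and the same for $A_l'$. Expanding the squares, we see that it also implies $\mathbb E_lF_{l+1}\le F_l+C_1/K^2$, for some constant $C_1$.

Put $k=\lfloor K^2/(32C_1)\rfloor$. Let $\tau$ be the minimum of $k$ and the first $l$ with $F_l>1/16$. Then $\mathbb EF_\tau\le1/32$. By Markov's inequality, $\tau=k$ with probability at least $1/2$, so that $\mathbb E\tau\ge k/2$.

Finally, for $l\le\tau$ both $|A_l-e|$ and $|A_l'-e|$ are at most $1/4+C/K$. This is at most $1/2$ for large $K$. ∎

We now use the fact that a harmonic cocycle is a martingale along the random walk. Comparing this with an upper bound on the growth of the cocycle is a known way of proving vanishing results, see for instance [EO]. Here we make the comparison for a seminorm that depends on the time scale.

**Lemma 13.** *Assume that $\rho$ has no non-zero $E(n,L^2)$-invariant vectors. Then $\bar H^1(G,\rho)=0$.*

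*Proof.* Let $b$ be harmonic. We may assume that $\mathcal H$ is the closed span of $b(G)$. Define a Hilbertian seminorm on $\mathcal H$ by
$$q_K(u)^2=\frac1K\sum_{l=1}^K\ \sum_{i\ne j}\ \sum_{r=1}^d\|\rho(t_{ij}(lx_r))u-u\|^2.$$
By (4), the seminorms $q_K$ and $\delta_K^0$ are equivalent, with constants independent of $K$.

Take $\tau$ from Lemma 12. Since $b$ is harmonic,
$$b(g_\tau)=\sum_{l\ge0}\mathbf 1_{\{l<\tau\}}\,\rho(g_l)b(\sigma_{l+1})$$
is a finite sum of martingale differences. Therefore
$$\mathbb E\,q_K(b(g_\tau))^2=\mathbb E\sum_{l<\tau}\frac1{|S|}\sum_{s\in S}q_K(\rho(g_l)b(s))^2.\tag{8}$$

We estimate both sides by Lemma 10.

- For $K$-small $g$ one has $\delta_K^0(b(g))\le\delta_K(g\cdot0)+\delta_K(0)\le C\delta_K(0)$. So the left hand side of (8) is at most $C\delta_K(0)^2$.
- For $l<\tau$ the element $g_l^{-1}$ is $K$-small. Hence $\delta_1^0(b(s))\le\delta_K^0(b(s))\le C\delta_K^0(\rho(g_l)b(s))$. So the right hand side of (8) is at least $C^{-1}K^2\sum_s\delta_1^0(b(s))^2$.

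Thus $\delta_1^0(b(s))\le C\delta_K(0)/K$ for all $s\in S$ and all large $K$. By Lemma 11, this bound tends to $0$. So each $b(s)$ is $E(n,L)$-invariant, and hence zero. ∎

## 7. Proof of the principal result

We prove a slightly more general statement.

**Theorem 6.** *Let $L$ be an ideal of an associative ring $R$ with $1$, and let $n\ge3$. Let $G$ be a group generated by blocks of level $L$, such that $E(n,L)\le G$ and $[G,G]\le E(n,R,L)$. Then $G$ has property $H_T$.*

*Proof.* Let $\rho$ be a unitary representation of $G$ without non-zero invariant vectors. Put $N=E(n,R,L^8)$. By (1) and Lemma 4, $N$ is a normal subgroup of $G$, and $N\le E(n,L^4)$. Split $\rho$ into the $N$-invariant vectors and their orthogonal complement. It suffices to consider the two summands separately.

- Suppose that $\rho$ is trivial on $N$. In any affine action with linear part $\rho$, the group $N$ acts by translations, so $[N,N]$ acts trivially. By Lemma 5 and (1),
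$$\gamma_{32}(G)\le E(n,R,L^{16})\le[N,N].$$
Thus the action factors through a nilpotent group, and Lemma 3 applies.

- Suppose that $\rho$ has no non-zero $N$-invariant vectors. Let $\lambda$ consist of a finitely generated subrng $L_\lambda\le L$ and a finite set of blocks $s\in G$ such that $s^{\pm1}-e$ have entries in $L_\lambda$. Let $G_\lambda$ be generated by these blocks and $E(n,L_\lambda)$. Then $G$ is the directed union of the $G_\lambda$.

  Regard $G_\lambda$ as a matrix group over $\mathbb Z\oplus L_\lambda$, and put $N_\lambda=E(n,\mathbb Z\oplus L_\lambda,L_\lambda^4)$. By (1) and Lemma 4, this is a normal subgroup of $G_\lambda$, contained in $E(n,L_\lambda^2)$. So Lemma 13 verifies the hypothesis of Lemma 2. Since $\bigcup N_\lambda$ contains $E(n,L^4)$, and hence $N$, we get $\bar H^1(G,\rho)=0$. ∎

*Proof of Theorem 1.* For $E(n,I)$, apply Theorem 6 with $L=I$. For $[E(n,I),E(n,J)]$, take $L=I\circ J$. By Theorem B, this group is generated by blocks of level $L$, contains $E(n,R,L)$, and is abelian modulo $E(n,R,L)$. So Theorem 6 applies again. The group $E(n,R,I)$ is the special case $J=R$. ∎

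## 8. Further applications

*Proof of Theorem 2.* A discrete group with property (T) is finitely generated and has finite abelianisation [BHV]. Conversely, let $G$ be a group from Theorem 1 with these two properties. Split a unitary representation into the invariant vectors and their complement. On the first summand, cocycles are homomorphisms to a vector space, so they vanish. On the second summand, the reduced cohomology vanishes by Theorem 1. Now apply Theorem D.

Next, let $G=E(n,L)$. If $L$ is finitely generated, then so is $G$. If $G$ is generated by finitely many elements $g$, then the entries of the matrices $g^{\pm1}-e$ generate $L$.

The off-diagonal entries modulo $L^2$ define an epimorphism $G\to(L/L^2)^{n(n-1)}$. Since $t_{ij}(L^2)\le[G,G]$, its kernel is $[G,G]$. So the abelianisation of $G$ is finite if and only if $L/L^2$ is finite. ∎

For example, let $L$ be the augmentation ideal of $\mathbb Z[H]$, where $H$ is a finitely generated group. Then $L/L^2\cong H/[H,H]$. Thus $E(n,L)$ has property (T) precisely when $H$ has finite abelianisation.

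*Proof of Theorem 5.* Apply Theorem 4 with $K=2$ to an irreducible representation $\rho$ with finite image. If $\mathcal H_2=0$, then $\|v\|\le2C\delta_1(v)$ for all $v$, which is the required estimate.

Otherwise $\mathcal H_2=\mathcal H$, so that $\rho(t_{ij}(w))\to1$ as $|w|\to\infty$. Since the image is finite, $\rho$ is trivial on $E(n,L^k)$ for some $k$. By Lemma 5 and (1),
$$\gamma_{4k}(E(n,L))\le E(n,\mathbb Z\oplus L,L^{2k})\le E(n,L^k).$$
So the image of $\rho$ is nilpotent.

For a finite ring $F$ with 1, the group $E(n,F)$ is perfect. Hence the estimate holds in all its non-trivial irreducible representations. The Laplacian $\sum_s(1-s)^*(1-s)$, where $s$ runs over the $t_{ij}(\pm a_r)$, therefore has spectral gap at least $\kappa^2$. ∎

## 9. Final remarks

### 9.1. The bound on the degree

The assumption $n\ge3$ cannot be weakened. The group $E(2,2\mathbb Z)$ is free of rank two, so it has neither property (T) nor property $H_T$.

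### 9.2. The operator inequality

The inequality behind Theorem A is $\Delta^2\ge\varepsilon\Delta^{(2)}$ in the full group $C^*$-algebra. Here $\Delta$ and $\Delta^{(2)}$ are the Laplacians of the families $t_{ij}(x_r)$ and $t_{ij}(x_rx_s)$. Our argument does not give it, because Lemma 11 comes with no rate of convergence.

**Problem 1.** Does this inequality hold for all finitely generated rngs and all $n\ge3$?

### 9.3. Other types

The counterpart of Theorem B for Bak's unitary groups is available from [VZ2]. To extend our proof, one would need versions of Lemma 6 and Theorem 3 that cover long root elements.

**Problem 2.** Prove property $H_T$ for the elementary unitary groups $\operatorname{FU}(2n,I,\Gamma)$ and $\operatorname{EU}(2n,I,\Gamma)$, $n\ge3$, over arbitrary form rings.
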